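\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\db}{\bar\partial}
\newcommand{\Db}{\Delta_{\bar\partial}}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A stability threshold for K\"ahler--Ricci shrinkers]{A sharp stability threshold for shrinking K\"ahler--Ricci solitons on vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear stability, under arbitrary Riemannian perturbations, of the Dancer--Wang shrinking K\"ahler--Ricci solitons on the bundles $\cO(-d)^{\oplus k}\to\CP^m$, $m\ge dk$. For each $d\ge2$ and every sufficiently large rank $k$, we prove that the soliton is strictly stable if $m+1>d^2k-\frac58(d^2-1)$ and unstable if the opposite strict inequality holds. In particular, an asymptotically conical toric K\"ahler--Ricci shrinker with second Betti number one can be either stable or unstable.
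\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the linear stability of the shrinking K\"ahler--Ricci solitons that live on vector bundles of higher rank over projective space.

A \emph{gradient shrinking Ricci soliton}, or \emph{shrinker}, is a complete Riemannian manifold $(M,g)$ with a function $f$ such that, after scaling,
\begin{equation}\label{soliton}
Rc+\nabla^2f=g .
\end{equation}
Shrinkers model finite time singularities of the Ricci flow, and they are the critical points of Perelman's entropy. One expects an unstable shrinker to disappear under a small change of the initial metric. It is therefore a basic problem to decide which of the known examples are stable.

Most explicit examples are K\"ahler. Feldman, Ilmanen and Knopf \cite{FIK} constructed shrinkers on the line bundles $\cO(-d)\to\CP^m$, $1\le d\le m$. Dancer and Wang \cite{DW} extended the construction to higher rank; see also Li \cite{Li}. In particular, whenever $m\ge dk$, the total space
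\[
M_{m,d,k}=\mathrm{Tot}\big(\cO(-d)^{\oplus k}\to\CP^m\big)
\]
carries an asymptotically conical K\"ahler--Ricci shrinker invariant under $G=U(m+1)\times U(k)$. All these manifolds are toric and have $b_2=1$.

The second variation of the entropy was computed by Cao, Hamilton and Ilmanen \cite{CHI} at Einstein metrics and by Cao and Zhu \cite{CZ12} at compact shrinkers. Its principal part is the operator
\begin{equation}
Lh=\Delta_fh+2Rm(h,\cdot),\qquad \Delta_f=\Delta-\nabla_{\nabla f},
\end{equation}
on symmetric $2$-tensors in $L^2_f=L^2(e^{-f}dV)$. Write $\div_f=e^f\div(e^{-f}\,\cdot\,)$. Then
\begin{equation}\label{LRc}
\div_fRc=0,\qquad L\,Rc=2Rc,
\end{equation}
and $L$ preserves the space
\[
\Ker(\div_f)_0=\{h\in L^2_f\ |\ \div_fh=0,\ h\perp Rc\};
\]
see \cite{CZ12,CZ24,CM}. Cao and Zhu \cite[Theorem 1.2]{CZ24} proved that a compact shrinker is linearly stable exactly when $L\le0$ on this space. We use the same condition in the noncompact case. Thus a shrinker is \emph{strictly linearly stable} if all eigenvalues of $L$ on $\Ker(\div_f)_0$ are negative, and \emph{linearly unstable} if one of them is positive.

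The usual source of instability for a K\"ahler shrinker is a second harmonic $(1,1)$-form. Compact K\"ahler shrinkers with $h^{1,1}>1$ are unstable by \cite{CHI} and Hall--Murphy \cite{HM}, and Naff and Ozuch \cite{NO2} extended this argument to the noncompact shrinker of Bamler, Cifarelli, Conlon and Deruelle. A few compact Hermitian symmetric spaces are unstable although $b_2=1$ \cite{CHI,CH}. In the other direction, Naff and Ozuch \cite{NO1} proved that the four-dimensional shrinker $M_{1,1,1}$ is linearly stable, and Kim and Ozuch \cite{KO} recently proved its dynamical stability. Steady and expanding K\"ahler--Ricci solitons are linearly stable in all dimensions \cite{NO2,LT}. To our knowledge, the stability problem for $M_{m,d,k}$ has been open for every $d,k\ge2$.

We solve this problem when the rank is large, apart from one borderline value of $m$ for odd $d$. Put
\[
m_*=d^2k-1-\tfrac58(d^2-1).
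\]

\begin{theorem}\label{thm1}
For each $d\ge2$ there is $k_0=k_0(d)$ such that the following holds for all $k\ge k_0$ and all $m\ge dk$.
\begin{itemize}
\item[(i)] If $m>m_*$, then the shrinker $M_{m,d,k}$ is strictly linearly stable.
\item[(ii)] If $m<m_*$, then it is linearly unstable.
\end{itemize}
\end{theorem}

The change of stability is caused by a single eigenvalue.

\begin{theorem}\label{thm2}
Let $d\ge2$, $k\ge k_0(d)$ and $m\ge\frac32dk$. Then $L$ has a $G$-invariant Hermitian eigentensor $h_*\in\Ker(\div_f)_0$ such that $L<0$ on the orthogonal complement of $h_*$ in $\Ker(\div_f)_0$. If $k\to\infty$ with $m-m_*$ bounded, its eigenvalue is
\[
\lambda_*=\frac{d^2-1}{2d^4k^2}\,\big(m_*-m+o(1)\big).
\]
\end{theorem}

\begin{remark}
If $d$ is even, $m_*$ is not an integer and Theorem \ref{thm1} decides every $m$. For instance, for large $k$ the shrinker on $\cO(-2)^{\oplus k}\to\CP^m$ is stable if and only if $m\ge4k-2$. If $d$ is odd, we do not decide the case $m=m_*$. We do not compute $k_0$, and we make no claim for $k<k_0$.
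\end{remark}

\begin{remark}
Kim and Ozuch \cite{KO} point out that their dynamical stability theorem applies to linearly stable nonflat asymptotically conical shrinkers of any dimension. Theorem \ref{thm1}(i) provides infinitely many such shrinkers. In case (ii) the destabilizing $(1,1)$-form is not closed, so the argument of \cite{CHI,HM,NO2} does not detect it.
\end{remark}

As in \cite{Ko,HM,NO2,LT}, we relate $L$ to a weighted Dolbeault Laplacian $\Db$. We then apply $\db$ once more, which removes the gauge directions and the Ricci form. The question becomes whether $\Db>1$ on certain $(1,2)$-forms. A Bochner formula shows that a form violating this is close to $\rho\wedge\db u$, where $\rho$ is the Ricci form and $u$ is a Killing potential. The Killing potentials span three irreducible representations of $G$. The two nontrivial ones are stable, and the trivial one gives the threshold.

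\section{Preliminaries}

Let $(M,g,J,f)$ be a K\"ahler shrinker with bounded curvature satisfying \eqref{soliton}. Integrals, norms $\|\cdot\|$, inner products $(\cdot,\cdot)$ and adjoints refer to $e^{-f}dV$, normalized to have mass one. We use unitary frames, so that $R_{A\bar B}+f_{A\bar B}=\delta_{AB}$ and $f_{AB}=0$. Write $\nabla=\nabla'+\nabla''$ for the decomposition into types, and set
\[
\Box'=\nabla'^*\nabla',\qquad \Box''=\nabla''^*\nabla'',\qquad \Db=\db\db^*+\db^*\db .
\]
Then $-\Delta_f=\Box'+\Box''$. The field $X=(\nabla f)^{1,0}$ is holomorphic and $J\nabla f$ is Killing. We say that a tensor $T$ has \emph{weight} $\nu$ if $\mathscr L_{X-\bar X}T=\nu T$.

We use the following standard facts; see \cite{CM}. If $S$ is a bounded symmetric endomorphism of a tensor bundle, then $\Delta_f+S$ has discrete spectrum in $L^2_f$. If all derivatives of $S$ are bounded, the eigensections are \emph{tempered}: they and their derivatives remain in $L^2_f$ after multiplication by any power of $f$. All tensors below are tempered, so we may integrate by parts.

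\begin{lemma}\label{weitz}
On covariant tensors of weight $\nu$ with $r$ unbarred and $s$ barred indices,
\begin{equation}\label{boxes}
\Box'-\Box''=\nu+s-r .
\end{equation}
On $(0,s)$-forms with values in a holomorphic tensor bundle with curvature $\Theta$,
\begin{equation}\label{BK}
\Db\beta=\Box''\beta+s\beta+\Theta(\beta),\qquad
\Theta(\beta)_{\bar B_1\dots\bar B_s}=\sum_i\Theta_{A\bar B_i}\beta_{\bar B_1\dots\bar A\dots\bar B_s}.
\end{equation}
On Hermitian $2$-tensors of weight $\nu$, viewed as $(1,1)$-forms,
\begin{equation}\label{L11}
-L=2\Db+\nu-2 .
\end{equation}
On symmetric tensors of type $(2,0)$,
\begin{equation}\label{L20}
-(Lh)_{AB}=(\Box'+\Box'')h_{AB}+2R_{A\bar CB\bar D}h_{CD}.
\end{equation}
\end{lemma}

Formulas of this kind are well known \cite{Ko,HM,LT}. We include the short derivation to fix the signs.

\begin{proof}
We have $\Box'-\Box''=\sum_A[\nabla_A,\nabla_{\bar A}]+\nabla_{X-\bar X}$. The commutator acts by $-Rc$ on each unbarred index and by $Rc$ on each barred index. The operator $\nabla_{X-\bar X}-\mathscr L_{X-\bar X}$ acts in the same way by $\mp\nabla^2f$. So \eqref{boxes} follows from \eqref{soliton}. For $s=1$,
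\[
(\Db\beta)_{\bar B}=\Box''\beta_{\bar B}+[\nabla_A,\nabla_{\bar B}]\beta_{\bar A}+f_{A\bar B}\beta_{\bar A},
\]
which gives \eqref{BK}. For general $s$ the same terms occur once for each index. Finally, $Rm(h,\cdot)_{A\bar B}=R_{A\bar BC\bar D}h_{D\bar C}=-\Theta(h)_{A\bar B}$ and $Rm(h,\cdot)_{AB}=-R_{A\bar CB\bar D}h_{CD}$. Together with \eqref{boxes} and \eqref{BK}, these give \eqref{L11} and \eqref{L20}.
\end{proof}

Next we describe the shrinker on $M=M_{m,d,k}$, where $d,k\ge2$ and $m\ge dk$. Put
\[
q=k-1,\qquad I=\frac{m+1}d,\qquad a=I-k\ge\frac1d .
\]
The complement of the zero section is a $\mathbb C^*$-bundle over $\CP^m\times\CP^q$. Let $t$ be the logarithm of the squared fibre norm. Then $i\partial\db t=\omega_1+\omega_2$, where $\omega_1,\omega_2$ are the Fubini--Study forms with Einstein constants $I$ and $k$. In terms of a moment coordinate $x\in[0,\infty)$ with $dx/dt=\vp(x)$, and with $y=x+a$, the soliton is
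\[
\omega=e_0+e_1+e_2,\qquad e_0=\vp\,i\partial t\wedge\db t,\quad e_1=y\omega_1,\quad e_2=x\omega_2,\qquad f=cx .
\]
Equation \eqref{soliton} becomes
\begin{equation}\label{ode}
\vp'+V\vp=k-x,\qquad V=\frac my+\frac qx-c .
\end{equation}
The distribution of $x$ under $e^{-f}dV$ is proportional to $W\,dx$, where $W=y^mx^qe^{-cx}$. We write $\E$ for the corresponding mean. The constant $c$ is determined by $\E x=k$, and $\vp=W^{-1}\int_x^\infty(s-k)W(s)\,ds$. Hence $\vp$ is a rational function, positive for $x>0$, with $\vp(0)=0$, $\vp'(0)=1$ and $\vp=x/c+O(1)$ at infinity. Integrating $(xW)'$ gives $ck=k+m\E(x/y)$, so $c>1$. Since $(\vp W)'=(k-x)W$,
\begin{equation}\label{ibp}
\int_M(x-k)F=\int_M\vp\,\partial_xF,
\end{equation}
where $\partial_x$ is taken along the gradient lines of $f$.

The splitting of $\omega$ divides a unitary frame into blocks $0,1,2$ of sizes $1,m,q$. A quantity that depends only on the block of an index will carry the number of that block. The blocks are inequivalent representations of the isotropy group, so they are parallel along $\nabla f$. A K\"ahler potential is $a\,d\log(1+|w|^2)+\Phi(t)$, where $w$ is an affine coordinate on $\CP^m$ and $\Phi'=x$. Expanding it to fourth order gives
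\begin{equation}\label{curv}
R_{A\bar BC\bar D}=K_{AC}(\delta_{AB}\delta_{CD}+\delta_{AD}\delta_{CB}),
\end{equation}
where, with $\ell_0=\vp'$, $\ell_1=\vp/y$ and $\ell_2=\vp/x$,
\begin{gather*}
K_{11}=\frac{1/d-\ell_1}{y},\qquad K_{22}=\frac{1-\ell_2}{x},\qquad K_{12}=-\frac{\vp}{xy},\\
K_{01}=-\ell_1',\qquad K_{02}=-\ell_2',\qquad K_{00}=-\tfrac12\vp''.
\end{gather*}
The Hessian of $f$ has eigenvalues $c\ell_A$. So the Ricci form is $\rho=r_0e_0+r_1e_1+r_2e_2$ with $r_A=1-c\ell_A$. Put $H=x-c\vp$, so that $r_0=H'$, $r_1=(H+a)/y$ and $r_2=H/x$. We also set
\[
\sigma=-r_1'=\frac{r_1-r_0}y,\qquad \tau=r_2'=\frac{r_0-r_2}x .
\]
Equation \eqref{ode} and its derivative read
\begin{equation}\label{scal}
mr_1+qr_2+r_0=m+k-ck+cH,\qquad r_0'=m\sigma-q\tau+cr_0 .
\end{equation}

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] For $x>0$ we have $\vp''<0$ and $\ell_1<1/c<\ell_0<\ell_2<1$. Hence $r_2<r_0<0<r_1$, the functions $\sigma,\tau,r_0'$ are positive, $-a<H<0$, and $|r_0|\le a/x$.
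\item[(ii)] For $s<1$ we have $\E e^{sx}\le(1-s)^{-k}$. Hence $\E|x-k|^j\le C_jk^{j/2}$, and the set $\{|x-k|\ge k/2\}$ has measure exponentially small in $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose $\vp''(x_0)=0$ with $x_0>0$, and let $l$ be the tangent line of $\vp$ there. Then $(\vp-l)W$ vanishes at $0$ and at $\infty$ and has a triple zero at $x_0$. Its derivative $(k-x-l'-Vl)W$ therefore has four positive zeros, counted with multiplicity. But $xy(k-x-l'-Vl)$ is a polynomial of degree at most three. So $\vp=l$, which contradicts $\vp'(0)=1>1/c=\vp'(\infty)$. Thus $\vp''<0$ and $1/c<\ell_0<\ell_2<1$.

The left side of the first equation in \eqref{scal} tends to zero at infinity, and the right side is decreasing. Both are therefore positive, which forces $r_1>0$. The other assertions follow, the last one from the convexity of $H$.

(ii) By \eqref{ibp}, $Z(s)=\E e^{sx}$ satisfies $Z'-kZ=s\,\E(\vp e^{sx})$. As $0\le\vp\le x$, we get $(\log Z)'\le k/(1-s)$ for $0<s<1$, and the reverse inequality for $s<0$. Now integrate.
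\end{proof}

We finish this section by computing $\Db$ on invariant forms. The $G$-invariant $(1,1)$-forms and $(1,2)$-forms are
\[
\alpha=\alpha_0e_0+\alpha_1e_1+\alpha_2e_2,\qquad [b_1,b_2]=(b_1e_1+b_2e_2)\wedge\db x,
\]
with coefficients depending on $x$. Their squared norms are $|\alpha_0|^2+m|\alpha_1|^2+q|\alpha_2|^2$ and $\vp(m|b_1|^2+q|b_2|^2)$. Define the positive functions
\[
P_1=\frac2c\,my\sigma^2r_1,\qquad P_2=\frac2c\,qx\tau^2|r_2|,\qquad \Gamma=\frac{mq\vp}{xy}\,r_1|r_2| .
\]

\begin{lemma}\label{inv}
For $\eta\in\mathbb R$ let $\beta_\eta=[r_1,(1+\eta)r_2]$, so that $\beta_0=\db(x\rho)$. Then
\begin{align}
(\Db-1)\beta_\eta&=\Big[\frac{P_1-\eta\Gamma}{mr_1},\ \frac{\eta\Gamma-(1+\eta)P_2}{qr_2}\Big],\label{res}\\
\big((\Db-1)\beta_\eta,\beta_\eta\big)&=\E\Big(\vp\big(P_1-(1+\eta)^2P_2+\eta^2\Gamma\big)\Big).\label{ray}
\end{align}
Moreover, if $\kappa>0$ is an eigenvalue of $\Db$ on invariant $(1,2)$-forms, with eigenform $\beta$, then $\db^*\beta$ is an eigentensor of $L$ in $\Ker(\div_f)_0$ with eigenvalue $2(1-\kappa)$.
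\end{lemma}

\begin{proof}
Write $e_0=dx\wedge\theta$, where $\theta=\frac i2(\db t-\partial t)$ and $d\theta=\omega_1+\omega_2$. This gives
\begin{equation}\label{dalpha}
\db\alpha=\Big[\alpha_1'+\frac{\alpha_1-\alpha_0}y,\ \alpha_2'+\frac{\alpha_2-\alpha_0}x\Big].
\end{equation}
By \eqref{ibp}, the form $\alpha=\db^*[b_1,b_2]$ has coefficients
\[
\alpha_0=-m\ell_1b_1-q\ell_2b_2,\qquad \alpha_A=-\vp b_A'-(k-x-\ell_A)b_A\quad(A=1,2).
\]
Invariant $(1,2)$-forms are $\db$-closed. Composing the two formulas and using \eqref{ode}, we find that the components of $(\Db-1)[b_1,b_2]$ are
\begin{gather*}
-\vp b_1''-(k-x+\vp')b_1'+c\ell_1b_1+\frac{q\vp}{xy}(b_2-b_1),\\
-\vp b_2''-(k-x+\vp')b_2'+c\ell_2b_2+\frac{m\vp}{xy}(b_1-b_2).
\end{gather*}
Take $b_A=r_A$. Since $yr_1''=2\sigma+r_0'$, equations \eqref{ode} and \eqref{scal} reduce the first line to $2(\ell_0-\ell_1)\sigma=2y\sigma^2/c$. In the same way the second line is $2x\tau^2/c$. This is \eqref{res} for $\eta=0$. The general case and \eqref{ray} follow by linearity.

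For the last assertion, choose $\beta$ with real coefficients. Then $\alpha=\db^*\beta\ne0$ is real and $\db^*\alpha=0$. Hence also $\partial^*\alpha=0$, and these two equations say that the associated tensor lies in $\Ker(\div_f)$. By \eqref{L11} its eigenvalue is $2(1-\kappa)\ne2$, so it is orthogonal to $Rc$.
\end{proof}

\section{Estimates for the Soliton Profile}

Throughout this section $m\ge\frac32dk$ and $k$ is large. Constants, including those implied by $O(\cdot)$, depend only on $d$. We have $a\ge I/3$, so $a$ and $m$ are comparable and $k\le 2a$. Put
\[
z=d\,x+y,\qquad z_0=dk+I,\qquad \vp_0=\frac{xy}z,\qquad \varepsilon=d+1-c .
\]
Here and below $d\,x$ is a product, and $z_0$ is the value of $z$ at $x=k$. The function $\vp_0$ nearly solves \eqref{ode}. Indeed, a direct computation gives
\begin{equation}\label{ode0}
\vp_0'+V\vp_0=k-x+\vp_0\Big(\varepsilon-\frac{d+1}z\Big).
\end{equation}
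We control the error by a maximum principle estimate of the kind used in Stein's method.

\begin{lemma}\label{stein}
Let $U$ be a rational function that is bounded on $[0,\infty)$, and let $F=\vp U'+(k-x)U$. Then $\E F=0$ and
\[
|U|\le\sup|F'|,\qquad y|U'|\le\sup y|F''|,\qquad |\vp U''|\le C\big(\sup|F'|+\sup y|F''|\big).
\]
\end{lemma}

\begin{proof}
The first assertion is \eqref{ibp}. Differentiating twice,
\begin{gather*}
\vp U''+(k-x+\vp')U'-U=F',\\
\mathcal AU':=\vp U'''+(k-x+2\vp')U''-(2-\vp'')U'=F''.
\end{gather*}
The maximum principle applies at $x=0$, where $\vp$ vanishes and the drift is positive. At infinity, $U'\to0$ and $U+F'\to0$. So $|U|\le\sup|F'|$. By Lemma \ref{basic}, $\mathcal A(1/y)\le-1/y$, and comparison with multiples of $1/y$ gives the second bound. The third follows from the first equation, since $|k-x+\vp'|\le Cy$.
\end{proof}

\begin{lemma}\label{first}
We have $0<\varepsilon\le C/m$, and the following hold uniformly in $x$:
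\begin{gather}
(r_0,r_1,r_2)=\Big(-\frac{da^2}{z^2},\ \frac az,\ -\frac{da}z\Big)+O(m^{-1}),\qquad r_0'=O(m^{-1}),\label{r}\\
(\sigma,\tau)=\frac{(d+1)a}{z^2}\,(1,d)+O\Big(\frac1{my}\Big),\label{st}\\
(K_{11},K_{12},K_{22})=\frac1{dz}\,(1,-d,d^2)+O(m^{-2}),\qquad K_{AB}=O(m^{-1}).\label{K}
\end{gather}
Furthermore $|\nabla\rho|\le C$, and $P_i=P_i^0+O(m^{-1})$, where
\begin{equation}\label{P0}
P_1^0=\frac{2(d+1)a^3}{z^5}\,my,\qquad P_2^0=\frac{2(d+1)a^3}{z^5}\,d^3qx .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{stein} to $U=1-\vp_0/\vp$. By \eqref{ode} and \eqref{ode0},
\[
F=\vp_0\Big(\frac{d+1}z-\varepsilon\Big).
\]
From $\E F=0$ we get $0<\varepsilon\le(d+1)/a$. Then $F'=O(1/m)$ and $F''=O(1/(my))$, so
\[
|U|+y|U'|+|\vp U''|\le C/m .
\]
Also $U(0)=0$, and hence $|U|\le Cx/m^2$. Substituting $\vp=\vp_0/(1-U)$ into the definitions gives \eqref{r}--\eqref{P0}.

Since $\rho$ is closed and invariant, the only nonzero components of $\nabla\rho$ are
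\begin{equation}\label{drho}
\nabla_0R_{B\bar B}=\nabla_BR_{0\bar B}=\sqrt\vp\,r_B'
\end{equation}
and their conjugates. So $|\nabla\rho|^2\le C\vp(m\sigma^2+q\tau^2+r_0'^2)$. The first two terms are bounded by \eqref{st}. The last is bounded because $r_0'=O(1/m)$ and, by \eqref{scal}, also $r_0'=O(m/x)$.
\end{proof}

Near the threshold we need one more term.

\begin{lemma}\label{second}
Suppose in addition that $m\le2d^2k$, and put
\[
\zeta=\frac{(d+1)\,axy\,(d^2x-y)}{z^3z_0}.
\]
Then for $k/2\le x\le2k$,
\[
(r_0,r_1,r_2)=\Big(-\frac{da^2}{z^2}-\zeta',\ \frac az-\frac\zeta y,\ -\frac{da}z-\frac\zeta x\Big)+O(k^{-2}).
\]
\end{lemma}

\begin{proof}
Let $U$ be as in the previous proof, and let $\psi=(d+1)^2\vp_0/(zz_0)$. Then $\psi^{(j)}=O(z^{-j-1})$ for $j\ge1$, and $(k-x)\psi=(d+1)\vp_0(z^{-1}-z_0^{-1})$. Apply Lemma \ref{stein} to $U-\psi$. Now
\[
F=\vp_0\Big(\frac{d+1}{z_0}-\varepsilon\Big)-\vp\psi' .
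\]
Since $\E\vp_0\ge k/C$, the condition $\E F=0$ gives $\varepsilon=(d+1)/z_0+O(k^{-2})$. Using $\vp''=O(1/k)$, we find $|F'|+y|F''|=O(k^{-2})$. So $U=\psi+O(k^{-2})$ and $U'=\psi'+O(k^{-3})$. On the given interval this yields
\[
c\vp=(d+1)\vp_0+(d+1)\vp_0\big(\psi-z_0^{-1}\big)+O(k^{-1}),
\]
and the derivative of the error is $O(k^{-2})$. The middle term equals $\zeta$, because $(d+1)^2xy-z^2=a(d^2x-y)$.
\end{proof}

Let $Y_1$ and $Y_2$ range over the first nonconstant eigenfunctions of $\CP^m$ and $\CP^q$. The complexified Killing potentials of $G$ with mean zero form the space
\[
\cK=\mathbb C\,(x-k)\oplus\{yY_1\}\oplus\{xY_2\}.
\]
The three summands are inequivalent irreducible representations of $G$. Each $u\in\cK$ satisfies $\nabla''\db u=0$ and $\Box'u=\Box''u=u$.

\begin{lemma}\label{gap}
On $(0,1)$-forms of weight zero, the kernel of $\Box''$ is $\db\cK$, and all other eigenvalues are at least $\frac12$.
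\end{lemma}

\begin{proof}
Identify a $(0,1)$-form with a vector field $Y$ of type $(1,0)$. If $\Box''Y=\lambda Y$ with $\lambda>0$, then $\db Y\neq0$ is a $T^{1,0}M$-valued eigenform of $\Db$ with eigenvalue $\lambda$. On such forms $\mu$, \eqref{curv} gives $\Theta(\mu)_{\bar A\bar B}=K_{AB}(\mu_{\bar A\bar B}+\mu_{\bar B\bar A})$. So $\lambda\ge1-C/m$ by \eqref{BK} and \eqref{K}.

If $\lambda=0$, then $Y$ is holomorphic and commutes with scalar multiplication on the fibres. It is thus an infinitesimal automorphism of the vector bundle. These form $\mathfrak{sl}(m+1,\mathbb C)\oplus\mathfrak{gl}(k,\mathbb C)$, which corresponds to $\db\cK$.
\end{proof}

\section{Proof of the Main Theorems}

We first prove three propositions in which, as in Section 3, $m\ge\frac32dk$ and $k$ is large. The remaining range $dk\le m<\frac32dk$ is treated at the end.

Put
\[
\varrho=\frac{e_1-d\,e_2}{\sqrt{m+d^2q}},\qquad \hat\rho=\frac{z_0}{a\sqrt{m+d^2q}}\,\rho,\qquad \Lambda=\frac{z_0}z .
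\]
The form $\varrho$ has unit length and is parallel along $\nabla f$. The form $\hat\rho$ is a constant multiple of $\rho$, the constant being comparable to $m^{-1/2}$. The function $\Lambda$ is bounded. By Lemma \ref{first},
\begin{equation}\label{rhohat}
\hat\rho=\Lambda\varrho+O(m^{-1/2}),\qquad |\nabla\hat\rho|=O(m^{-1/2}).
\end{equation}

\begin{proposition}\label{structure}
There is a constant $C_0$ with the following property. For a $(1,2)$-form $\beta$ of weight zero, put
\[
Q(\beta)=\big((\Db-1)\beta,\beta\big)+\frac{C_0}m\|\beta\|^2 .
\]
Then there is $u\in\cK$, depending linearly and $G$-equivariantly on $\beta$, such that $\|u\|\le C\|\beta\|$ and $\tilde\beta=\beta-\hat\rho\wedge\db u$ satisfies
\[
\|\tilde\beta\|^2+\|\db^*\tilde\beta\|^2\le C\,Q(\beta).
\]
\end{proposition}

\begin{proof}
By \eqref{BK} and \eqref{curv}, $\Db=\Box''+2-\cR$, where
\begin{align*}
(\cR\beta)_{A\bar B\bar C}={}&(K_{AB}+K_{AC})\beta_{A\bar B\bar C}\\
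&+\delta_{AB}\sum_DK_{AD}\beta_{D\bar D\bar C}+\delta_{AC}\sum_DK_{AD}\beta_{D\bar B\bar D}.
\end{align*}
Let $\gamma=\varrho\lrcorner\beta$, where $\varrho\lrcorner$ is the pointwise adjoint of $\varrho\wedge$, and let $\beta^\perp=\beta-\varrho\wedge\gamma$. Then $|\beta^\perp|^2\le|\beta|^2-|\gamma|^2$, and $\beta^\perp_{0\bar B\bar C}=\beta_{0\bar B\bar C}$.

By \eqref{K}, the matrix $(K_{AD})_{A,D\ne0}$ differs from $\Lambda\,\varrho\otimes\varrho$ by $O(1/m)$ in operator norm. The row $(K_{0D})_D$ has length $O(m^{-1/2})$. Hence $\cR$ is uniformly bounded and
\begin{equation}\label{Rbeta}
\langle\cR\beta,\beta\rangle\le\Lambda|\gamma|^2+\tfrac12|\beta^\perp|^2+\frac Cm|\beta|^2 .
\end{equation}

\medskip\noindent
{\bf Claim.} We have
\begin{equation}\label{loc}
\Big|\int_M(\Lambda-1)|\gamma|^2\Big|+\int_M(\Lambda-1)^2|\beta|^2\le\frac C{\sqrt m}\|\nabla''\beta\|\,\|\beta\|+\frac Cm\|\beta\|^2 .
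\end{equation}

Since $\beta$ has weight zero and $0\le\nabla^2f\le cg$, we have $|\nabla_X\beta-\nabla_{\bar X}\beta|\le3c|\beta|$. Also $\nabla f=X+\bar X=2c\vp\,\partial_x$ and $|X|=c\sqrt\vp$. As $\varrho$ is parallel along $\nabla f$, it follows that
\[
\big|\vp\,\partial_x|T|\big|\le\sqrt\vp\,|\nabla''\beta|+2|\beta|\qquad\text{for }T=\beta\text{ and }T=\gamma .
\]
Now $\Lambda-1=-(d+1)(x-k)/z$. So both $\Lambda-1$ and $(\Lambda-1)^2$ have the form $(x-k)v$ with $|v|\le C/z$ and $|v'|\le C/z^2$. Apply \eqref{ibp} to $F=v|T|^2$, and use $\vp\le z$ and $z\ge a$. This proves the Claim.

\medskip
Combining \eqref{Rbeta} and \eqref{loc}, and taking $C_0$ large, we obtain
\begin{equation}\label{coercive}
\|\nabla''\beta\|^2+\|\beta^\perp\|^2+\|(\Lambda-1)\beta\|^2+\frac1m\|\beta\|^2\le C\,Q(\beta).
\end{equation}
Let $\hat\gamma=\hat\rho\lrcorner\beta$, a smooth $(0,1)$-form of weight zero. By \eqref{rhohat} and \eqref{coercive},
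\[
\|\nabla''\hat\gamma\|^2+\|\beta-\hat\rho\wedge\hat\gamma\|^2\le C\,Q(\beta).
\]
Let $\db u$ be the projection of $\hat\gamma$ to $\db\cK$. Then $\|u\|=\|\db u\|\le C\|\beta\|$, and Lemma \ref{gap} gives $\|\hat\gamma-\db u\|^2\le CQ(\beta)$. Thus $\|\tilde\beta\|^2\le CQ(\beta)$. Since $\nabla''\tilde\beta=\nabla''\beta-\nabla''\hat\rho\wedge\db u$, also $\|\nabla''\tilde\beta\|^2\le CQ(\beta)$. Finally,
\[
\|\db^*\tilde\beta\|^2\le(\Db\tilde\beta,\tilde\beta)\le\|\nabla''\tilde\beta\|^2+C\|\tilde\beta\|^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{noninv}
Let $\alpha$ be a $(1,1)$-form of weight zero with $\db^*\alpha=0$ and $\Db\alpha=\kappa\alpha$, where $0<\kappa\le1$. Then $\alpha$ is $G$-invariant.
\end{proposition}

\begin{proof}
Suppose not. We may assume that $\alpha$ lies in a nontrivial isotypic component and that $\beta=\db\alpha$ has norm one. Then $0\le Q(\beta)=\kappa-1+C_0/m$. So $\kappa=1+O(1/m)$ and $Q(\beta)\le C_0/m$.

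The potential $u$ of Proposition \ref{structure} satisfies $C^{-1}\le\|u\|\le C$. By equivariance, $u=\chi Y$, where $(\chi,Y)$ is $(y,Y_1)$ or $(x,Y_2)$. By \eqref{LRc} and \eqref{L11},
\begin{equation}\label{urho}
\Db(u\hat\rho)=u\hat\rho-E,\qquad E=\nabla_{\nabla u}\hat\rho .
\end{equation}
We have $\|E\|=O(m^{-1/2})$ by \eqref{rhohat}. The form $\db^*(u\hat\rho)$ is the contraction of $\hat\rho$ with $\partial u$. The eigenvalues of $\hat\rho$ are $O(m^{-1/2})$, and $\|\partial\db u\|=\|u\|$. Hence $\|\db\db^*(u\hat\rho)\|=O(m^{-1/2})$. Since $\kappa\alpha=\db^*\db(u\hat\rho)+\db^*\tilde\beta$, we conclude that
\[
\|\alpha-u\hat\rho\|=O(m^{-1/2}),\qquad (\alpha,u\hat\rho)=1+O(m^{-1/2}).
\]
Now pair \eqref{urho} with $\alpha$. This gives
\begin{equation}\label{pair}
(\kappa-1)(\alpha,u\hat\rho)=-\int_M|u|^2\,\frac\vp\chi\,\big(|\hat\rho|^2\big)'+O\big(m^{-1/2}\|E\|\big).
\end{equation}
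By Lemma \ref{basic},
\[
-\big(|\rho|^2\big)'=2\big(mr_1\sigma+q|r_2|\tau+|r_0|r_0'\big)>0,
\]
and this is at least $C^{-1}$ for $x\le2k$ by Lemma \ref{first}. Let $\nabla^Hu$ be the part of $\nabla u$ in blocks $1$ and $2$. By \eqref{drho}, \eqref{r} and \eqref{st},
\[
|E|^2\le\frac C{m^2}\,\frac{\vp^2}{\chi^2}\,|u|^2+\frac C{m^3}\,\vp\,|\nabla^Hu|^2 .
\]
We compare the two terms on the right of \eqref{pair}, using $x/c\le\vp\le x$ and Lemma \ref{basic}(ii).

\medskip\noindent
{\bf Case 1:} $\chi=y$. On each level set of $x$, the mean of $|\nabla^Hu|^2$ is $2I/y$ times that of $|u|^2$. So $\|E\|^2\le Ck/m^3$. The error in \eqref{pair} is $O(\sqrt k/m^2)$, while the first term is at least $C^{-1}k/m^2$.

\medskip\noindent
{\bf Case 2:} $\chi=x$. The corresponding factor is $2k/x$, and $\|E\|^2\le C/m^2$. The error is $O(m^{-3/2})$, while the first term is at least $C^{-1}/m$.

\medskip
In both cases $\kappa>1$ once $k$ is large. This is a contradiction.
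\end{proof}

\begin{proposition}\label{threshold}
Let $\kappa_1\le\kappa_2\le\cdots$ be the eigenvalues of $\Db$ on invariant $(1,2)$-forms, and put $p=m+1-d^2k$.
\begin{itemize}
\item[(i)] $\kappa_1=1+O(1/m)$ and $\kappa_2\ge1+C^{-1}$.
\item[(ii)] There is $p_0=p_0(d)$ such that $\kappa_1-1$ has the sign of $p$ whenever $|p|\ge p_0$.
\item[(iii)] If $k\to\infty$ with $p$ bounded, then
\[
\kappa_1-1=\frac{d^2-1}{4d^4k^2}\Big(p+\frac58(d^2-1)+o(1)\Big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $\beta$ is invariant, then $\hat\rho\wedge\db u$ in Proposition \ref{structure} is a multiple of $\beta_0$. If moreover $\beta\perp\beta_0$, then $\|\beta\|^2\le\|\tilde\beta\|^2\le CQ(\beta)$. Hence $\kappa_2\ge1+C^{-1}$. By \eqref{st}, the two components of $(\Db-1)\beta_0$, namely $2y\sigma^2/c$ and $2x\tau^2/c$, are $O(1/m)$. Since $\|\beta_0\|^2$ is comparable to $m\E\vp$,
\begin{equation}\label{res0}
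\|(\Db-1)\beta_0\|\le Cm^{-1}\|\beta_0\| .
\end{equation}
This proves (i).

Because of the gap in (i), Temple's inequality \cite[Theorem XIII.5]{RS} gives
\begin{equation}\label{temple}
\kappa_1-1=\frac{((\Db-1)\beta,\beta)}{\|\beta\|^2}+O\Big(\frac{\|(\Db-1)\beta\|^2}{\|\beta\|^2}\Big)
\end{equation}
for every invariant $\beta$ for which the last quotient is small.

(ii) Let $N(x)=my-d^3qx$. This is an affine function with
\[
N(k)=\frac{p(m+1+d^2k)-(m+1)}d+d^3k,\qquad N'=m-d^3q .
\]
By \eqref{P0} and \eqref{ibp},
\begin{equation}\label{meanP}
\E\big(\vp(P_1^0-P_2^0)\big)=2(d+1)a^3\Big(N(k)\,\E(\vp z^{-5})+N'\,\E\big(\vp\,(\vp z^{-5})'\big)\Big).
\end{equation}
Here $\E(\vp z^{-5})$ is comparable to $m^{-5}\E\vp$, and $(\vp z^{-5})'=O(m^{-5})$. Recall that $P_i=P_i^0+O(1/m)$. Then \eqref{ray}, \eqref{res0} and \eqref{temple} with $\beta=\beta_0$ give
\[
m^2(\kappa_1-1)=Ap+O(1),\qquad C^{-1}\le A\le C .
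\]
This proves (ii).

(iii) By Lemma \ref{basic}(ii), the measure $\vp W\,dx$ concentrates on a set where $x=k+o(k)$. On that set, up to factors $1+o(1)$,
\begin{gather*}
y=dk,\quad a=(d-1)k,\quad z=z_0=2dk,\quad \vp=\frac k2,\quad \vp'=\frac{d+1}{4d},\\
r_1=\frac{d-1}{2d},\quad r_2=-\frac{d-1}2,\quad r_1-r_0=r_0-r_2=\frac{d^2-1}{4d},\\
P_1=P_2=P:=\frac{(d+1)(d-1)^3}{16d^2},\quad \Gamma=\frac{(d-1)^2k}8,\quad mr_1^2+qr_2^2=\frac{(d-1)^2k}2 .
\end{gather*}
We use the test form $\beta_\eta$ with $\eta=(d^2-1)/(2d^2k)$, for which $\eta\Gamma=P+o(1)$ on that set. The two components in \eqref{res} are then $O(1/k)$ everywhere and $o(1/k)$ where $x=k+o(k)$. Hence the error in \eqref{temple} is $o(k^{-2})$.

It remains to evaluate \eqref{ray}. We split it into three parts and measure each in the unit $\mathcal U=P\,\E\vp/(d^2k)$.

\smallskip
$\bullet$ \emph{The part $P_1^0-P_2^0$.} We have $N(k)=dk(2p+d^2-1)+O(1)$ and $N'=-d^2(d-1)k+O(1)$. Where $x=k+o(k)$,
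\[
z^5(\vp z^{-5})'=\vp'-\frac{5(d+1)\vp}z=-\frac{d+1}d+o(1),\qquad \frac{2(d+1)a^3}{z^5}=\frac{P+o(1)}{d^3k^2}.
\]
So \eqref{meanP} equals $\big(2p+2(d^2-1)+o(1)\big)\,\mathcal U$.

\smallskip
$\bullet$ \emph{The part $(P_1-P_1^0)-(P_2-P_2^0)$.} This is $O(1/k)$ everywhere. To compute it where $x=k+o(k)$, write
\[
P_1=\frac{2m}{cy}(r_1-r_0)^2r_1,\qquad P_2=\frac{2q}{cx}(r_0-r_2)^2|r_2|,
\]
and apply Lemma \ref{second}. Up to factors $1+o(1)$,
\[
\zeta=\frac{(d+1)(d-1)^2}{16d^2},\qquad
\frac{\zeta'}\zeta=\frac1x+\frac1y+\frac{d^2-1}{d^2x-y}-\frac{3(d+1)}z=\frac{d+1}{2dk}.
\]
The corrections to $r_1-r_0$ and $r_0-r_2$ are $\zeta'-\zeta/y$ and $\zeta/x-\zeta'$. Both equal $(d-1)\zeta/(2dk)+o(1/k)$, so their effects on $P_1$ and $P_2$ cancel. The effects of the correction to $c$ cancel as well. What is left comes from the last factors $r_1$ and $|r_2|$, and equals
\[
-P\Big(\frac\zeta{yr_1}+\frac\zeta{x|r_2|}\Big)+o(1/k)=-\frac{(d^2-1)P}{4d^2k}+o(1/k).
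\]
This part therefore contributes $\big(-\frac14(d^2-1)+o(1)\big)\,\mathcal U$.

\smallskip
$\bullet$ \emph{The part $-(2\eta+\eta^2)P_2+\eta^2\Gamma$.} This is $O(1/k)$ everywhere, and it equals $-\eta P+o(1/k)$ where $x=k+o(k)$. It contributes $\big(-\frac12(d^2-1)+o(1)\big)\,\mathcal U$.

\smallskip
The total is $\big(2p+\frac54(d^2-1)+o(1)\big)\,\mathcal U$. Dividing by $\|\beta_\eta\|^2=(\frac12+o(1))(d-1)^2k\,\E\vp$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\beta_*$ be the invariant $(1,2)$-eigenform with eigenvalue $\kappa_1$, and let $h_*$ be the tensor associated with $\db^*\beta_*$. By Lemma \ref{inv}, $h_*\in\Ker(\div_f)_0$ has eigenvalue $\lambda_*=2(1-\kappa_1)$. Since $p+\frac58(d^2-1)=m-m_*$, the formula for $\lambda_*$ is Proposition \ref{threshold}(iii).

Now let $h\in\Ker(\div_f)_0$ be a real eigentensor with $Lh=\lambda h$ and $\lambda\ge0$. We must show that $h$ is a multiple of $h_*$. The operator $L$ preserves type and weight. The field $X$ is $c$ times the Euler field of the bundle, so all weights lie in $c\,\mathbb Z$. By Lemma \ref{first}, $c\ge\frac52$.

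On symmetric $(2,0)$-tensors of weight $\nu$, \eqref{boxes} gives $\Box'+\Box''\ge|\nu-2|\ge\frac12$. The curvature term in \eqref{L20} is $4K_{AB}h_{AB}$, and $K_{AB}=O(1/m)$. So $L<0$ on these tensors, and $h$ is Hermitian. On Hermitian tensors of weight $\nu\ge c$, \eqref{L11} gives $L\le2-c<0$. By conjugation the same holds for $\nu\le-c$.

Thus $h$ corresponds to a real $(1,1)$-form $\alpha$ of weight zero with
\[
\db^*\alpha=\partial^*\alpha=0,\qquad \Db\alpha=\kappa\alpha,\qquad \kappa=1-\lambda/2\in[0,1].
\]

\medskip\noindent
{\bf Case 1:} $\kappa>0$. By Proposition \ref{noninv}, $\db\alpha$ is an invariant eigenform with eigenvalue $\kappa\le1$. By Proposition \ref{threshold}(i) it is a multiple of $\beta_*$. Since $\kappa\alpha=\db^*\db\alpha$, the tensor $h$ is a multiple of $h_*$.

\medskip\noindent
{\bf Case 2:} $\kappa=0$. Then $\alpha$ is closed and coclosed. For each Killing field $Z$ of $G$, the form $\mathscr L_Z\alpha=d\iota_Z\alpha$ is exact and coclosed, hence zero. So $\alpha$ is invariant, and \eqref{dalpha} shows that $y\alpha_1-x\alpha_2$ is constant. For $\rho$ this constant is $a\ne0$. After subtracting a multiple of $\rho$, we get a closed and coclosed form $\tilde\alpha$ with $y\tilde\alpha_1=x\tilde\alpha_2$. By \eqref{dalpha}, $\tilde\alpha=d(\tilde\alpha_2\,x\theta)$, and $x\theta$ extends smoothly over the zero section. Integration by parts gives $\tilde\alpha=0$. So $h$ is a multiple of $Rc$, which is impossible.
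\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose first that $m\ge\frac32dk$. By Theorem \ref{thm2}, stability is decided by the sign of $\lambda_*=2(1-\kappa_1)$. We may assume $p_0>\frac58(d^2-1)$. Apply Proposition \ref{threshold}(ii) when $|p|\ge p_0$, and Proposition \ref{threshold}(iii) to the finitely many remaining integers $p$. For large $k$ and $m\ne m_*$, this shows that $\lambda_*$ has the sign of $m_*-m$.

It remains to prove instability when $dk\le m<\frac32dk$ and $k$ is large. The form $\beta_0$ is exact, hence orthogonal to the kernel of $\Db$. By Lemma \ref{inv} it therefore suffices to show that
\begin{equation}\label{neg}
\E\big(\vp(P_1-P_2)\big)<0 .
\end{equation}
It is enough to prove this eventually along any sequence with $k\to\infty$ and $a/k\to a_0\in[0,\frac12]$.

By \eqref{ode}, $|V(k)|=\vp'(k)/\vp(k)\le1/k$. Hence $c\to d+1$. By Lemma \ref{basic}, the function $b=H/a$ is convex, with $|b|\le1$ and $|b'|\le1/x$. By \eqref{scal}, the expression
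\[
b'+Vb+\frac my
\]
is constant in $x$. Evaluating at $x=k$ shows that this constant tends to $d$. Now put $x=k\xi$. For fixed $\xi>0$,
\[
V\to(1-\xi)\Big(\frac d{\xi+a_0}+\frac1\xi\Big),\qquad d-\frac my\to\frac{d(\xi-1)}{\xi+a_0}.
\]
So $b(k\xi)\to-d\xi/((d+1)\xi+a_0)$ for $\xi\ne1$. By convexity, the convergence holds in $C^1_{\rm loc}(0,\infty)$. It follows that $P_i=(1+o(1))P_i^0$ uniformly on $|x-k|\le k/2$, where $P_i^0$ is defined by \eqref{P0}.

On this interval,
\[
\frac{P_1^0}{P_2^0}=\frac{my}{d^3qx}\to\frac{(1+a_0)(\xi+a_0)}{d^2\xi}\le\frac34,\qquad P_2^0\ge\frac{a^3}{Ck^3}\ge\frac1{Cd^3k^3}.
\]
Outside it, $\vp P_1\le Ckx$, and by Lemma \ref{basic}(ii) the contribution of $\vp P_1$ there is exponentially small. This proves \eqref{neg} and the theorem.
\end{proof}

We close with two questions that our argument leaves open.

\medskip\noindent
{\bf Question 1.} Is $M_{m,d,k}$ stable when $d$ is odd and $m=m_*$? What is the smallest dimension of an unstable member of the family?

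\medskip\noindent
{\bf Question 2.} For $m$ slightly below $m_*$, the operator $L$ has exactly one positive eigenvalue on $\Ker(\div_f)_0$, and it is very small. Does $M_{m,d,k}$ then carry a stable non-K\"ahler shrinker near the K\"ahler one?

\end{document}
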